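\documentclass[12pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\RE}{Re}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Correlation tensors of random elastic media\\ by averaging over the symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
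\maketitle

\begin{abstract}
We give a short proof of the theorem of Malyarenko and Ostoja-Starzewski on the correlation tensors of a homogeneous and $(K,U)$-isotropic random field, where $K$ is any closed subgroup of $\mathrm{O}(3)$ containing $-I$ and $U$ is any orthogonal representation of $K$. The proof averages Cram\'er's formula over $K$ and changes a variable in a Haar integral. It also yields the converse, the uniqueness of the parameters, and a real spectral expansion of the field. Two points in the original statement are corrected.
\end{abstract}

\tableofcontents

\section{Introduction}

The stiffness of a polycrystal varies from grain to grain, and it still fluctuates after averaging over a window of finite size. A continuum model of such a material is therefore a random field of elasticity tensors. Before the model can be fitted to measurements or passed to a stochastic finite element code, one has to know which means and correlations are compatible with the statistical symmetry of the material.

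Malyarenko and Ostoja-Starzewski \cite{MO} treated this question for the eight elasticity classes. Their main result, Theorem~0, concerns a general group and a general representation, and their sixteen theorems on elasticity are presented as its special cases. Its proof determines which spectral measures are isotropic, disintegrates them over the orbits of the group, and integrates over each orbit by expanding the plane wave into a Fourier series on a product of two homogeneous spaces.

In this paper we show that all three steps can be omitted. An isotropic correlation tensor is equal to its own average over the group. Averaging turns the plane wave into an operator-valued Bessel function, and every feature of the answer follows from one transformation rule for that function. The proof is in Subsection~\ref{sub:correlation}; the polar coordinates in which the answer is written are listed in Subsection~\ref{sub:strata}. The rest of the paper derives the spectral expansion and applies the result to elasticity.

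\section{The formulation of the problem}\label{sec:problem}

Let $K$ be a closed subgroup of $\mathrm{O}(3)$ with $-I\in K$, and let $U$ be a continuous orthogonal representation of $K$ in a real space $\sV$ of finite dimension $N$. An orthonormal basis identifies $\sV$ with $\mathbb{R}^N$, and $U\otimes U$ with the representation
\[
W(g)A=U(g)AU(g)^{\top},
\]
which we let act on all complex $N\times N$ matrices. Complex conjugation and the real part of a matrix are taken entry by entry. Integrals over compact groups refer to the Haar measure of mass~$1$.

A second-order $\sV$-valued random field $\sC(\bx)$, $\bx\in\mathbb{R}^3$, has the \emph{one-point} and \emph{two-point correlation tensors}
\[
\begin{aligned}
\langle\sC(\bx)\rangle&=\mathsf{E}[\sC(\bx)],\\
\langle\sC(\bx),\sC(\by)\rangle&=\mathsf{E}[(\sC(\bx)-\langle\sC(\bx)\rangle)(\sC(\by)-\langle\sC(\by)\rangle)^{\top}].
\end{aligned}
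\]
As in \cite{MO}, the latter is assumed to be continuous. The field is \emph{homogeneous} if the first tensor is constant and the second has the form $R(\by-\bx)$. A homogeneous field is \emph{$(K,U)$-isotropic} if
\begin{equation}\label{eq:isotropy}
U(g)\langle\sC(\bx)\rangle=\langle\sC(\bx)\rangle,\qquad R(g\bz)=W(g)R(\bz),\qquad g\in K.
\end{equation}

In elasticity, one starts from the symmetry group $H$ of one of the eight classes of Forte and Vianello \cite{FV}. Then $\sV$ consists of the $H$-fixed tensors in $\mathsf{S}^2(\mathsf{S}^2(\mathbb{R}^3))$, the group $K$ lies between $H$ and its normaliser, and $U(g)$ is the restriction of $\mathsf{S}^2(\mathsf{S}^2(g))$ to $\sV$. Here $-I$ always belongs to $H$.

The problem is to \textbf{describe all possible correlation tensors of a homogeneous and $(K,U)$-isotropic field, and to write the field as a stochastic integral}.

For $K=\mathrm{O}(3)$, the correlation functions of scalar fields were found by Schoenberg \cite{Sch}, and those of vector fields by Yaglom, see \cite{Ya57}. The general case is the subject of \cite[Section~3]{MO}; see also the monograph \cite{book}. The later accounts in \cite[Section~2]{LM} and in \cite[Section~4]{survey}, which also allows other dimensions and groups, keep the plan of \cite{MO}: they begin by characterising the isotropic spectral measures.

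We share with these works only the starting point, which involves no group $K$. By \emph{Cram\'er's theorem} \cite{Cr} (see \cite{Ya87} for several variables), every homogeneous field satisfies
\begin{equation}\label{eq:cramer}
R(\bz)=\int_{\mathbb{R}^3}\ee^{\ii(\bp,\bz)}\dd F(\bp)
\end{equation}
for a unique finite Borel measure $F$ whose values are Hermitian nonnegative-definite matrices.

We also use the Radon--Nikodym theorem in the following form. A measure $G$ of the above kind satisfies $|G_{ij}|\leq\tr G$, so it has a density with respect to $\tr G$. If all the ratios $G(B)/\tr G(B)$ lie in a compact convex set, then so does the density almost everywhere, because such a set is a countable intersection of closed half-spaces. Integrals of operator-valued functions against $G$ are defined by applying the operator to this density.

\begin{remark}
The tools used below are classical. Averaging over a compact group goes back to Hurwitz and Weyl, and Reisert and Burkhardt \cite{RB} used it to construct equivariant matrix-valued kernels. The Bessel function \eqref{eq:bessel} and its rule \eqref{eq:rule} belong to the theory of Gross and Kunze \cite{GK}. Integrals of the same kind give the spherical functions of Ricci and Samanta \cite[Section~11]{RS}, under a multiplicity-free hypothesis that we do not need; see \cite{DL} for $\mathrm{SO}(3)$. In Subsection~\ref{sub:expansion} we use Hartley's kernel \cite{Ha} and Karhunen's isometry argument \cite{Ka}; for scalar Gaussian fields built from a white noise on an orbit, see \cite{Af}. Our contribution is the short route from these tools to the theorem of \cite{MO}.
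\end{remark}

\section{A general result}

\subsection{The correlation tensors}\label{sub:correlation}

As in \cite{MO}, the answer is written in \emph{polar coordinates}. These consist of a Borel set $\Lambda\subset\mathbb{R}^3$ that meets every $K$-orbit once, and Borel maps $\bp\mapsto\varphi_{\bp}\in K$ and $\bp\mapsto\bl_{\bp}\in\Lambda$ with
\[
\bp=\varphi_{\bp}\bl_{\bp}.
\]
The set $\Lambda$ is a disjoint union of Borel sets $\Lambda_0,\dots,\Lambda_{M-1}$, one for each orbit type, and all points of $\Lambda_m$ have the same stationary subgroup $H_m$. Subsection~\ref{sub:strata} writes such coordinates down for every $K$.

Let $\sH_+$ be the real space of Hermitian matrices with $W(-I)A=\overline{A}$. It is $W$-invariant, because $U$ is real and $-I$ is central. If $U(-I)=\pm I$, as happens for tensors of any fixed rank, then $\sH_+$ is the space $\mathsf{S}^2(\sV)$ of real symmetric matrices. Let $\sH_m$ be the space of $H_m$-fixed elements of $\sH_+$, and let $\mathcal{C}_m$ be the compact convex set of nonnegative-definite elements of $\sH_m$ with unit trace. The real-linear map
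\[
\Pi_mA=\frac12\int_{H_m}W(h)\bigl(A+W(-I)\overline{A}\bigr)\dd h
\]
projects the Hermitian matrices onto $\sH_m$, preserving the trace and nonnegative definiteness. Call a pair $(\Phi,f)$ \emph{admissible} if $\Phi$ is a finite Borel measure on $\Lambda$ and $f$ is a Borel function on $\Lambda$ that maps each $\Lambda_m$ into $\mathcal{C}_m$.

\paragraph{The Bessel function.} Put
\begin{equation}\label{eq:bessel}
\cJ(\bp,\bz)=\int_K\ee^{\ii(g\bp,\bz)}W(g)\dd g.
\end{equation}
The substitution $g\mapsto bga^{-1}$ gives
\begin{equation}\label{eq:rule}
\cJ(a\bp,b\bz)=W(b)\cJ(\bp,\bz)W(a)^{-1},\qquad a,b\in K.
\end{equation}
Let $\bl\in\Lambda_m$ and $b=I$. Taking $a\in H_m$, we see that $\cJ(\bl,\bz)W(h)=\cJ(\bl,\bz)$ for all $h\in H_m$. Taking $a=-I$, we see that
\[
\overline{\cJ(\bl,\bz)A}=\cJ(-\bl,\bz)\overline{A}=\cJ(\bl,\bz)W(-I)\overline{A}.
\]
Together these give
\begin{equation}\label{eq:projection}
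\RE[\cJ(\bl,\bz)A]=\cJ(\bl,\bz)\Pi_mA,\qquad\bl\in\Lambda_m.
\end{equation}

\paragraph{Averaging.} Let the field be homogeneous and $(K,U)$-isotropic. By \eqref{eq:isotropy} and \eqref{eq:cramer}, for every $g\in K$,
\[
R(\bz)=W(g)R(g^{-1}\bz)=\int_{\mathbb{R}^3}\ee^{\ii(g\bp,\bz)}W(g)\dd F(\bp).
\]
Integrate over $g$. The integrand is bounded, so Fubini's theorem and \eqref{eq:rule} yield
\[
R(\bz)=\int_{\mathbb{R}^3}\cJ(\bp,\bz)\dd F(\bp)
=\int_{\mathbb{R}^3}\cJ(\bl_{\bp},\bz)W(\varphi_{\bp})^{-1}\dd F(\bp).
\]
The left-hand side is real. Taking real parts and using \eqref{eq:projection}, we obtain $R(\bz)=\int_{\Lambda}\cJ(\bl,\bz)\dd G(\bl)$, where the measure $G$ is defined by
\begin{equation}\label{eq:G}
G(B)=\Pi_m\int_{\{\bp\colon\bl_{\bp}\in B\}}W(\varphi_{\bp})^{-1}\dd F(\bp),\qquad B\subseteq\Lambda_m.
\end{equation}
This matrix is nonnegative-definite and lies in $\sH_m$. Hence the measure $\Phi=\tr G$ and a version of $f=\mathrm{d}G/\mathrm{d}\Phi$ form an admissible pair. Writing $\bz=\psi\br$ with $\psi\in K$ and $\br\in\Lambda$, and using \eqref{eq:rule} once more, we arrive at
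\begin{equation}\label{eq:main}
R(\bz)=\int_{\Lambda}\cJ(\bl,\bz)f(\bl)\dd\Phi(\bl)
=W(\psi)\int_{\Lambda}\cJ(\bl,\br)f(\bl)\dd\Phi(\bl).
\end{equation}

\paragraph{The converse and uniqueness.} Let $(\Phi,f)$ be any admissible pair, and define $R$ by \eqref{eq:main}. It is real by \eqref{eq:projection} and satisfies \eqref{eq:isotropy} by \eqref{eq:rule}. It is the Fourier transform of the measure
\begin{equation}\label{eq:F}
F(D)=\int_{\Lambda}\int_K\mathbf{1}_D(g\bl)W(g)f(\bl)\dd g\dd\Phi(\bl),
\end{equation}
whose values are Hermitian and nonnegative-definite. So $R(\by-\bx)$ is a real continuous nonnegative-definite kernel, and there is a Gaussian field with this two-point correlation tensor and any prescribed constant mean.

Now insert \eqref{eq:F} into \eqref{eq:G}. If $\bp=g\bl$ with $\bl\in\Lambda_m$, then $\varphi_{\bp}^{-1}g\in H_m$, so $W(\varphi_{\bp})^{-1}W(g)f(\bl)=f(\bl)$. Thus $G(B)=\int_Bf\dd\Phi$. Since $R$ determines $F$, it determines $\Phi=\tr G$, and it determines $f$ up to a $\Phi$-null set.

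\paragraph{Coordinates.} It remains to write \eqref{eq:main} in the bases of \cite{MO}. The representation $W$ is orthogonal in $\sH_+$ for the inner product $\tr(AB)$. Let $U^{m,k}$, $1\leq k\leq k_m$, be its inequivalent irreducible components that have nonzero $H_m$-fixed vectors. Let $c_{mk}$ be the multiplicity of $U^{m,k}$, and $d_{mk}$ the dimension of its space of $H_m$-fixed vectors. In the $n$th of $c_{mk}$ mutually orthogonal copies, choose an orthonormal basis $\sT^{mkln}$, $1\leq l\leq\dim U^{m,k}$, whose first $d_{mk}$ elements are $H_m$-fixed and for which
\[
W(g)\sT^{mkl'n}=\sum_lU^{m,k}_{ll'}(g)\sT^{mkln}.
\]
Let $c^{mkln}_{ij}$ be the entries of the matrix $\sT^{mkln}$. The $\sT^{mkl'n}$ with $l'\leq d_{mk}$ form a basis of $\sH_m$; let $f^{mk}_{l'n}(\bl)$ be the coordinates of $f(\bl)$ in it. On the basis of each copy, the operator \eqref{eq:bessel} acts by the matrix
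\[
\cJ^{m,k}(\bl,\br)=\int_K\ee^{\ii(g\bl,\br)}U^{m,k}(g)\dd g.
\]
So, for $\by-\bx=\psi\br$, the $(i,j)$ entry of \eqref{eq:main} is
\begin{equation}\label{eq:coordinates}
\begin{aligned}
\langle\sC(\bx),\sC(\by)\rangle_{ij}&=\sum_{m=0}^{M-1}\sum_{k=1}^{k_m}\sum_{l=1}^{\dim U^{m,k}}\sum_{l'=1}^{d_{mk}}\sum_{n=1}^{c_{mk}}c^{mkln}_{ij}\\
&\quad\times\int_{\Lambda_m}\bigl[U^{m,k}(\psi)\cJ^{m,k}(\bl,\br)\bigr]_{ll'}f^{mk}_{l'n}(\bl)\dd\Phi(\bl).
\end{aligned}
\end{equation}
Finally, the first condition in \eqref{eq:isotropy} says exactly that the mean is a $K$-fixed tensor. We have proved the following.

\setcounter{theorem}{-1}
\begin{theorem}\label{th:0}
Let $-I\in K$. The one-point correlation tensors of homogeneous and $(K,U)$-isotropic random fields are exactly the elements of the isotypic subspace of the trivial representation in $\sV$, which is $\{\mathsf{0}\}$ if that representation does not occur. Their two-point correlation tensors are exactly the functions \eqref{eq:main}, or equivalently \eqref{eq:coordinates}, with $(\Phi,f)$ admissible. The measure $\Phi$ and the $\Phi$-equivalence class of $f$ are unique.
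\end{theorem}

This is Theorem~0 of \cite{MO}, with $\Phi_m$ the restriction of $\Phi$ to $\Lambda_m$, together with its converse and uniqueness. The formula printed in the arXiv version of \cite{MO} differs from \eqref{eq:coordinates} in two respects. The next two remarks, which are not part of the proof, show that both changes are forced.

\begin{remark}
In \cite{MO} the space $\sH_+$ is always $\mathsf{S}^2(\sV)$. This agrees with our definition when $U(-I)=\pm I$, and so in all elasticity classes. For other $U$ it is too small. Let $K=\{\pm I\}$, $U(-I)=\operatorname{diag}(1,-1)$, and
\[
\sC(\bx)=(\cos(x_1+\theta),\sin(x_1+\theta))^{\top}
\]
with $\theta$ uniform on $[0,2\pi)$. This field is homogeneous and $(K,U)$-isotropic, but $R_{12}(\bz)=-R_{21}(\bz)=\frac12\sin z_1$, so $R$ is not symmetric.
\end{remark}

\begin{remark}\label{rem:diagonal}
Write $T=U^{m,k}$. In place of the matrix product in \eqref{eq:coordinates}, the formula of \cite{MO} has $T_{ll'}(\psi)j_{ll'}(\bl,\br)$, where
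\[
j_{ll'}(\bl,\br)=\dim T\int_K\int_K\ee^{\ii(a\bl,b\br)}T_{ll'}(a)T_{ll'}(b)\dd a\dd b.
\]
By \eqref{eq:rule} and Schur's relation $\int_KT_{ls}T_{ll'}\dd b=\delta_{sl'}/\dim T$, this coefficient equals $\cJ^{m,k}_{l'l'}(\bl,\br)$. The two formulae therefore coincide when the matrices $\cJ^{m,k}$ are diagonal. This is so if $\dim T=1$. It is also so if a subgroup fixing all of $\Lambda$ fixes only a line in the space of $T$, as for $K=\mathrm{O}(3)$ and $K=\mathrm{O}(2)\times\{\pm I\}$: then \eqref{eq:rule}, averaged over $a$ and $b$ in that subgroup, leaves only the entry $\cJ^{m,k}_{11}$.

In general the off-diagonal entries cannot be dropped. Let $K$ be finite, $H_m=\{I\}$ and $\dim T\geq2$; this occurs for a cubic field in the orthotropic class. Fix $\bl\in\Lambda_m$. The function
\[
\cJ^{m,k}_{21}(\bl,\br)=\frac{1}{|K|}\sum_{g\in K}T_{21}(g)\ee^{\ii(g\bl,\br)}
\]
has distinct frequencies, and by irreducibility some $T_{21}(g)$ is nonzero. So it is nonzero for almost all $\br$ in $\Lambda_m$, a set of positive volume. Take $\Phi=\delta_{\bl}$ and $f(\bl)=I/N+\varepsilon\sT^{mk11}$ with small $\varepsilon>0$. The component of $R(\br)$ along $\sT^{mk21}$ is $\varepsilon\cJ^{m,k}_{21}(\bl,\br)$, whereas the diagonal entries alone give $0$. The applications to finite groups in \cite{MO} use direct sums over the group, which do retain these entries.
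\end{remark}

\subsection{The spectral expansion}\label{sub:expansion}

A $\sV$-valued \emph{white noise} with control measure $\nu$ is a centred random measure $\mathsf{Z}$ with $\mathsf{E}[\mathsf{Z}(D)\mathsf{Z}(D')^{\top}]=\nu(D\cap D')I$. It need not be Gaussian.

Let $(\Phi,f)$ be the pair of a given field, and let $\mathrm{d}\nu=\mathrm{d}\Phi(\bl)\dd g$ on $\Lambda\times K$. Define real matrix functions of $(\bl,g)$ by
\[
P_{\bx}-\ii Q_{\bx}=\ee^{-\ii(g\bl,\bx)}W(g)f(\bl)^{1/2},\qquad u_{\bx}=P_{\bx}+Q_{\bx}.
\]
When $f$ is real, $u_{\bx}=\cas(g\bl,\bx)W(g)f(\bl)^{1/2}$, where $\cas t=\cos t+\sin t$.

The nonnegative square root is unique, so $f^{1/2}\in\sH_+$. Replacing $g$ by $-g$ therefore conjugates $P_{\bx}-\ii Q_{\bx}$. Hence $P_{\bx}$ is even in $g$, $Q_{\bx}$ is odd, and mixed products have zero integral. Now \eqref{eq:main} reads
\[
\begin{aligned}
R(\by-\bx)&=\int(P_{\bx}-\ii Q_{\bx})(P_{\by}-\ii Q_{\by})^*\dd\nu\\
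&=\int(P_{\bx}P_{\by}^{\top}+Q_{\bx}Q_{\by}^{\top})\dd\nu=\int u_{\bx}u_{\by}^{\top}\dd\nu.
\end{aligned}
\]
Thus the map sending the $i$th row of $u_{\bx}$ to $\sC_i(\bx)-\langle\sC_i(\bx)\rangle$ preserves inner products. It extends to a linear isometry $S$ on the closed span of these rows in the separable space $L^2(\nu;\mathbb{R}^N)$. Extend $S$ to the whole space by sending an orthonormal basis of the orthogonal complement to independent standard normal variables, independent of the field. Then $\mathsf{Z}_i(D)=S(\mathbf{1}_D\be_i)$ defines a white noise, and $Sw=\sum_i\int w_i\dd\mathsf{Z}_i$, first for simple $w$ and then for all $w$. This proves the following.

\begin{theorem}\label{th:1}
After an enlargement of the probability space if necessary, every field in Theorem~\ref{th:0} can be written as
\[
\sC(\bx)=\langle\sC(\mathbf{0})\rangle+\int_{\Lambda\times K}u_{\bx}(\bl,g)\dd\mathsf{Z}(\bl,g),
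\]
where $\mathsf{Z}$ is a $\sV$-valued white noise with control measure $\mathrm{d}\Phi\dd g$.
\end{theorem}

To obtain a series, expand $u_{\bx}(\bl,g)=\sum_nu_{\bx,n}(\bl)\chi_n(g)$ in any real orthonormal basis $\{\chi_n\}$ of $L^2(K)$. The expansion converges in $L^2(\nu)$ by Parseval's identity. Hence, in mean square,
\[
\sC(\bx)=\langle\sC(\mathbf{0})\rangle+\sum_n\int_{\Lambda}u_{\bx,n}(\bl)\dd\mathsf{Z}^n(\bl),\qquad
\mathsf{Z}^n(B)=\int_{B\times K}\chi_n\dd\mathsf{Z},
\]
and the $\mathsf{Z}^n$ are uncorrelated white noises with control measure $\Phi$.

\section{Preliminary calculations}

\subsection{The orbit type stratification}\label{sub:strata}

The Lie algebra of $\mathrm{O}(3)$ is $\mathbb{R}^3$ with the vector product, and it has no two-dimensional subalgebra. So there are three cases.

\begin{enumerate}
\item \emph{$K$ is finite.} Let $\bl_{\bp}$ be the lexicographically greatest point of $K\bp$, and let $\varphi_{\bp}$ be the first element, in a fixed list of $K$, that maps $\bl_{\bp}$ to $\bp$. Divide the set of all $\bl_{\bp}$ according to their stationary subgroups. Everything is defined by finitely many linear equations and inequalities, and so is Borel. If two pieces have the subgroups $H_m$ and $aH_ma^{-1}$ with $a\in K$, move the second by $a^{-1}$, replace the corresponding $\varphi_{\bp}$ by $\varphi_{\bp}a$, and join the pieces. One piece remains for each orbit type.

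\item \emph{$K$ is axial}: its identity component consists of the rotations $r_{\theta}$ about one axis, say that of $\be_3$. This component is normal, so $K$ preserves the axis and the plane orthogonal to it. Take
\[
\Lambda=\{\,(\lambda_1,0,\lambda_3)\colon\lambda_1\geq0,\ \lambda_3\geq0\,\},\qquad\varphi_{\bp}=\pm r_{\theta},
\]
where the sign is negative exactly when $p_3<0$, and $\theta$ is the azimuth of $\pm\bp$. An element of $K$ fixes $\bl$ if and only if it fixes $\lambda_1\be_1$ and $\lambda_3\be_3$. The pieces are thus the origin, the two open half-axes and the open quadrant.

\item \emph{$K=\mathrm{O}(3)$.} Take $\Lambda=\{\,\lambda\be_3\colon\lambda\geq0\,\}$. Let $\varphi_{\bp}$ be the rotation about $\be_2$ through the polar angle of $\bp$, followed by the rotation about $\be_3$ through its azimuth. The pieces are the origin and the open ray, with $H_0=\mathrm{O}(3)$ and $H_1\cong\mathrm{O}(2)$.
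\end{enumerate}
Angles that are undefined are set equal to $0$.

\subsection{The structure of the sets $\mathcal{C}_m$}

From now on $(K,U)$ comes from an elasticity class. Then $\mathcal{C}_m$ consists of the real symmetric nonnegative-definite matrices with unit trace that commute with $U(H_m)$. For $K=H$ the last condition is empty. Otherwise it is resolved by Schur's lemma.

Consider the largest case, $K=\mathrm{O}(3)$ and $N=21$. Here $U$ is the sum of the representations in the spherical harmonics of degrees $0$, $0$, $2$, $2$ and $4$, see \cite{FV}. Under $H_1$, the harmonics of degree $\ell$ split into a fixed line and the planes of orders $1,\dots,\ell$. These are absolutely irreducible and pairwise inequivalent. The orders $0,\dots,4$ occur in $U$ with multiplicities $5,3,3,1,1$. Grouping the basis by order, we find that the elements of $\mathcal{C}_1$ are the matrices
\begin{equation}\label{eq:blocks}
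A_0\oplus\bigoplus_{s=1}^4(A_s\otimes I_2)
\end{equation}
with unit trace, where $A_0,\dots,A_4$ are symmetric and nonnegative-definite of sizes $5,3,3,1,1$. Their $15+6+6+1+1=29$ independent entries account for the $29$ functions in \cite[Theorem~2]{MO}. Grouping by degree, we find in the same way that the elements of $\mathcal{C}_0$ are $B_0\oplus(B_2\otimes I_5)\oplus(B_4\otimes I_9)$, with blocks of sizes $2,2,1$.

\section{The results}

The next three theorems cover every closed group between $H$ and its normaliser, in every elasticity class. They do not depend on a basis, and we neither use nor check the numerical tables of \cite{MO}. In each of them the mean is an arbitrary $K$-fixed tensor, $(\Phi,f)$ is an arbitrary admissible pair, and the field is given by Theorem~\ref{th:1}.

\subsection{Finite groups}

\begin{theorem}[A random field with a finite symmetry group]\label{th:2}
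If $K$ is finite, then
\[
\begin{aligned}
R(\bz)&=\frac{1}{|K|}\sum_{g\in K}\int_{\Lambda}\cos(g\bl,\bz)U(g)f(\bl)U(g)^{\top}\dd\Phi(\bl),\\
\sC(\bx)&=\langle\sC(\mathbf{0})\rangle+\frac{1}{\sqrt{|K|}}\sum_{g\in K}\int_{\Lambda}\cas(g\bl,\bx)U(g)\dd\mathsf{Z}^g(\bl),
\end{aligned}
\]
where the $\mathsf{Z}^g$ are mutually uncorrelated centred random measures with $\mathsf{E}[\mathsf{Z}^g(B)\mathsf{Z}^g(B')^{\top}]=\int_{B\cap B'}f\dd\Phi$.
\end{theorem}

\subsection{Axial groups}

Since $f(\bl)$ is a tensor of rank $8$, we may write $W(r_{\theta})f(\bl)=\sum_{s=-8}^8\ee^{\ii s\theta}f_s(\bl)$. Let $J_s$ be the Bessel functions of the first kind.

\begin{theorem}[A random field with an axial symmetry group]\label{th:3}
If $K$ is axial and $\bz=(\rho\cos\alpha,\rho\sin\alpha,z_3)$, then
\[
R(\bz)=\sum_{s=-8}^8\ee^{\ii s\alpha}\int_{\Lambda}J_s(\lambda_1\rho)\cos\left(\lambda_3z_3+\frac{s\pi}{2}\right)f_s(\bl)\dd\Phi(\bl).
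\]
\end{theorem}

The formulae in \cite[Theorems~4 and~14]{MO} are the term $s=0$. This is the whole answer in the transverse isotropic class. In the monoclinic class it describes those fields for which $f$ is invariant under the rotations $r_{\theta}$.

\subsection{The full orthogonal group}

Identify $\Lambda$ with $[0,\infty)$. Let $f^{(\ell)}(\lambda)$ be the projection of $f(\lambda)$ onto the isotypic subspace of degree $\ell$ for $\mathrm{SO}(3)$, and let $j_{\ell}$ be the spherical Bessel functions.

\begin{theorem}[An isotropic random field]\label{th:4}
If $K=\mathrm{O}(3)$ and $\bz=\rho\,\psi\be_3$, then
\[
R(\bz)=W(\psi)\sum_{t=0}^4(-1)^t\int_0^{\infty}j_{2t}(\lambda\rho)f^{(2t)}(\lambda)\dd\Phi(\lambda).
\]
In the triclinic class $f(\lambda)$ has the form \eqref{eq:blocks}, with $f(0)\in\mathcal{C}_0$. In the isotropic class only the term $t=0$ is present.
\end{theorem}

\section{Proofs of Theorems~\ref{th:2}--\ref{th:4}}

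In each case we evaluate $\cJ(\bl,\bz)f(\bl)$ in \eqref{eq:main}. As $W(-g)=W(g)$, the exponential in \eqref{eq:bessel} may be replaced by $\cos(g\bl,\bz)$.

For a finite group this is the first formula of Theorem~\ref{th:2}. The second is Theorem~\ref{th:1} with
\[
\mathsf{Z}^g(B)=\sqrt{|K|}\int_{B\times\{g\}}f(\bl)^{1/2}U(g)^{\top}\dd\mathsf{Z}.
\]

In an axial group every element has the form $\pm r_{\theta}h$, where $h\in K$ fixes $\be_1$ and $\be_3$. Such an $h$ fixes both $\bl$ and $f(\bl)$. Therefore
\[
\cJ(\bl,\bz)f(\bl)=\frac{1}{2\pi}\int_0^{2\pi}\cos\bigl(\lambda_1\rho\cos(\theta-\alpha)+\lambda_3z_3\bigr)W(r_{\theta})f(\bl)\dd\theta.
\]
Theorem~\ref{th:3} now follows from Bessel's integral
\[
\frac{1}{2\pi}\int_0^{2\pi}\ee^{\pm\ii v\cos(\theta-\alpha)}\ee^{\ii s\theta}\dd\theta=(\pm\ii)^sJ_s(v)\ee^{\ii s\alpha}.
\]

Let $K=\mathrm{O}(3)$. An irreducible component of $\mathsf{S}^2(\sV)$ has some degree $\ell\leq8$. Its vectors fixed by all $r_{\theta}$ form a line, and the corresponding diagonal matrix entry at $g\in\mathrm{SO}(3)$ is the Legendre polynomial $P_{\ell}((g\be_3,\be_3))$. The reflection $\operatorname{diag}(-1,1,1)\in H_1$ acts in the same way as the half-turn about $\be_1$, and so multiplies this line by $P_{\ell}(-1)=(-1)^{\ell}$. Hence $f^{(\ell)}=0$ for odd $\ell$. For even $\ell$, the operator $\cJ(\lambda\be_3,\rho\be_3)$ preserves the line by \eqref{eq:rule}. Since $(g\be_3,\be_3)$ is uniformly distributed on $[-1,1]$, it acts there as multiplication by
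\[
\frac12\int_{-1}^1\cos(\lambda\rho v)P_{\ell}(v)\dd v=(-1)^{\ell/2}j_{\ell}(\lambda\rho).
\]
This proves Theorem~\ref{th:4}.

\section{Conclusions}

Beyond Cram\'er's formula, the description of the correlation tensors needs only the theorems of Fubini and Radon--Nikodym and the invariance of the Haar measure. We never have to show that the spectral measure is equivariant, to choose an equivariant version of its density, or to disintegrate it. The plane wave is not expanded, so the Fine Structure Theorem, the convergence of the resulting series and its continuation to singular orbits all drop out. The real expansion of the field is obtained without the Cholesky factorisation of infinite matrices.

For modelling, the admissible pairs are free parameters: each pair gives a correlation tensor, and \eqref{eq:G} recovers the pair from the spectral measure. Since $U$ is arbitrary in Theorems~\ref{th:0} and~\ref{th:1}, they also apply to other constitutive tensors, and to joint fields of mixed parity such as elasticity together with piezoelectricity. Like the results of \cite{MO}, they concern the first two moments, and do not decide which of these are attained by fields whose realisations are positive-definite.

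\end{document}
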